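\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Ric}{Ric}

\title{A short proof of CMC existence in expanding cosmological spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Galloway and Ling proved that a future timelike geodesically complete spacetime which obeys the strong energy condition and has a compact Cauchy surface of nonnegative mean curvature admits a CMC (constant mean curvature) Cauchy surface. Their proof builds a nonsmooth future barrier and adapts mean curvature flow to it. We give a short proof that avoids both steps. We raise the prescribed mean curvature in the far future, so that a time slice becomes a barrier, and we use Hawking's singularity theorem to see that the solution does not reach the region where the change was made. The argument also covers a positive cosmological constant.
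\end{abstract}

\tableofcontents

\section{Introduction}

Cauchy surfaces of constant mean curvature are a basic tool in general relativity. On such a surface the conformal constraint equations decouple \cite{Isenberg}, and the mean curvature often provides a natural time coordinate nearby. They need not exist, however, even in spacetimes with compact Cauchy surfaces that obey the \emph{strong energy condition}, $\Ric(X,X)\ge 0$ for all timelike $X$; see \cite{Bart88,CIP}.

Dilts and Holst \cite[Conj.~3.7]{DH} conjectured that such a spacetime has a CMC Cauchy surface whenever it has a Cauchy surface whose mean curvature has a fixed sign. Galloway and Ling \cite{GL18} conjectured that future timelike geodesic completeness is also sufficient, and proved this when the timelike sectional curvatures are nonpositive. After a partial result in \cite{GL21}, they showed that the two hypotheses together suffice.

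\begin{thm}[\cite{GL24}]\label{thm:main}
Consider a future timelike geodesically complete spacetime $(M,g)$ that has compact Cauchy surfaces and obeys the strong energy condition. If some smooth spacelike Cauchy surface $V$ has mean curvature $H\ge 0$, then $M$ admits a CMC Cauchy surface.
\end{thm}

The classical existence theorems \cite{Ger83,Bart84,EH} produce a surface of mean curvature $c$ between two smooth barriers, a past one with $H>c$ and a future one with $H<c$. The difficulty in Theorem~\ref{thm:main} is that no future barrier is given. In \cite{GL21} one is obtained from extra asymptotic assumptions. In \cite{GL24}, which contains the only proof of the full theorem known to us, it is a level set of the Lorentzian distance from $V$. This set is in general not smooth. One must therefore show that it is acausal, compact and Cauchy, bound its mean curvature in the support sense, and extend the mean curvature flow theorem of Ecker and Huisken \cite{EH} to barriers of this kind.

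The purpose of this note is to show that no future barrier for $c$ has to be found. Instead of $H=c$ we solve $H=f$, where $f\ge c$ everywhere, $f=c$ up to a late time, and $f$ is large afterwards. A still later time slice is then a smooth barrier for trivial reasons. The solution has $H\ge c$, so Hawking's theorem keeps it within distance $n/c$ of $V$, and there $f=c$.

The one nonlinear existence result we quote is Gerhardt's theorem for smooth barriers, used as published. It is no more than \cite{GL24} requires, since the theorem of Ecker and Huisken on which that paper rests would serve equally well (see Section~\ref{sec:proof}).

Altering an equation in a region that the solution is later shown to avoid is a familiar device in elliptic theory; Andersson and Metzger \cite{AM}, for instance, use it for marginally outer trapped surfaces. The length $n/c$ comes from the Raychaudhuri equation, as it does in \cite{GL24}. That an explicit amount of proper time to the future should be enough was already indicated, without proof, in a footnote on mean curvature flow in \cite{DH}. What we believe to be new is the use of the altered equation, together with Hawking's bound, in place of the future barrier.

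Section~\ref{sec:prelim} states the classical facts we need, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Section~\ref{sec:lambda} treats a positive cosmological constant, and Section~\ref{sec:comments} comments on the two conjectures.

\section{Spacetime and mean curvature preliminaries}\label{sec:prelim}

Throughout, $(M,g)$ is a smooth, connected, time-oriented Lorentzian manifold of dimension $n+1\ge 3$ with compact Cauchy surfaces. For a spacelike hypersurface $S$ we write $\nu$ for the future unit normal, $A(X,Y)=g(\nabla_X\nu,Y)$ for the second fundamental form, and $H_S=\operatorname{tr}A$. Thus $H_S>0$ means expansion to the future. A \emph{CMC Cauchy surface} is a smooth spacelike Cauchy surface with $H_S$ constant.

By \cite{BS} we may write $M=\R\times N$ and $g=-\beta^2dt^2+h_t$, where $N$ is compact and connected and every level set of $t$ is a smooth spacelike Cauchy surface. The smooth spacelike Cauchy surfaces are exactly the smooth spacelike graphs $\{t=u(x)\}$ over $N$. Indeed, such a surface meets each $t$-line once, and transversally. Conversely, along an inextendible future directed causal curve $t-u$ runs from $-\infty$ to $\infty$ and has positive derivative at each zero, so it vanishes exactly once. In particular, a smooth $C^1$-small deformation of a smooth spacelike Cauchy surface is again one.

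We use three classical results. The first involves neither curvature nor completeness assumptions.

\begin{thm}[Gerhardt]\label{thm:gerhardt}
Let $S_1$ and $S_2\subset I^+(S_1)$ be smooth spacelike Cauchy surfaces, and let $f\in C^\infty(M)$ satisfy
\[
H_{S_1}>f \ \text{ on } S_1, \qquad H_{S_2}<f \ \text{ on } S_2 .
\]
Then there is a smooth spacelike Cauchy surface $\Sigma\subset J^+(S_1)\cap J^-(S_2)$ with $H_\Sigma=f|_\Sigma$.
\end{thm}

This is proved in \cite[Section~6]{Ger83}, and again in \cite[Thm.~2.2]{Ger00}. The latter uses the past normal, so its $H$ and $f$ are the negatives of ours. It gives $\Sigma$ as a spacelike graph of class $C^{2,\alpha}$, which is smooth by Schauder theory because $f$ is.

The second is Hawking's singularity theorem, in the time dual of the form \cite[Thm.~14.55A]{ON}.

\begin{thm}[Hawking]\label{thm:hawking}
Assume the strong energy condition, and let $\Sigma$ be a smooth spacelike Cauchy surface with $H_\Sigma\ge c$, where $c>0$ is a constant. Then every future directed timelike curve ending on $\Sigma$ has length at most $n/c$.
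\end{thm}

The third is the existence of maximizing geodesics \cite[Thm.~14.44]{ON}. If $V$ is a smooth spacelike Cauchy surface and $q\in I^+(V)$, then among the causal curves from $V$ to $q$ there is a longest one. It is a timelike geodesic normal to $V$, with no focal point before $q$. In particular,
\begin{equation}\label{eq:exp}
\text{every } q\in J^+(V) \text{ equals } \exp_p(s\nu) \text{ for some } p\in V \text{ and } s\ge 0 .
\end{equation}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The main point is that a single barrier suffices.

\begin{prop}\label{prop:one}
Assume the strong energy condition. Let $V$ be a smooth spacelike Cauchy surface with $H_V>c$, where $c>0$ is a constant, and suppose that $\exp_p(s\nu)$ is defined for all $p\in V$ and $0\le s\le n/c$. Then $J^+(V)$ contains a CMC Cauchy surface of mean curvature $c$.
\end{prop}

\begin{proof}
The set
\[
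K=\{\exp_p(s\nu) : p\in V,\ 0\le s\le n/c\}
\]
contains $V$, and it is compact, being a continuous image of $V\times[0,n/c]$. Let $T=\max_K t$ and $W=\{t=T+1\}$, so that $W\subset I^+(V)$. Choose a smooth nondecreasing function $\chi\colon\R\to\R$ with
\[
\chi=c \ \text{ on } (-\infty,T], \qquad \chi(T+1)>\max_W H_W ,
\]
and put $f=\chi\circ t$. Then $f\ge c$ on $M$ and $f=c$ on $K$.

We have $H_V>f$ on $V$ and $H_W<f$ on $W$. By Theorem~\ref{thm:gerhardt} there is a smooth spacelike Cauchy surface $\Sigma\subset J^+(V)$ with
\[
H_\Sigma=f|_\Sigma\ge c .
\]
Let $q\in\Sigma$. By \eqref{eq:exp}, $q=\exp_p(s\nu)$ with $p\in V$ and $s\ge0$. If $s>0$, this exhibits a future directed timelike geodesic of length $s$ ending on $\Sigma$, so $s\le n/c$ by Theorem~\ref{thm:hawking}. Hence $q\in K$, and $H_\Sigma(q)=f(q)=c$.
\end{proof}

\noindent\emph{Remark.} The barrier theorem of Ecker and Huisken \cite[Thm.~4.2]{EH} differs from Theorem~\ref{thm:gerhardt} in also assuming the strong energy condition and that $f$ is nondecreasing in future timelike directions. Both assumptions hold above, so that theorem could be quoted instead, again with smooth barriers only.

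\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $H=H_V$. If $H\equiv0$, then $V$ itself is CMC. Otherwise the average $m$ of $H$ over $V$ is positive. As in \cite{GL24}, we deform $V$ slightly to the past to make its mean curvature strictly positive; we use the Poisson equation where that paper uses a principal eigenfunction.

Since $m-H$ has integral zero, there is $\phi\in C^\infty(V)$ with $\Delta\phi=m-H$. After subtracting a constant we may assume $\phi\le0$. For small $r$,
\[
V_r=\{\exp_p(r\phi(p)\nu) : p\in V\}
\]
is a smooth spacelike Cauchy surface. Regard its mean curvature $H_r$ as a function on $V$. The standard variation formula, the energy condition and $\phi\le0$ give
\begin{equation}\label{eq:var}
\frac{\partial H_r}{\partial r}\Big|_{r=0}
=\Delta\phi-\big(|A|^2+\Ric(\nu,\nu)\big)\phi\ \ge\ m-H .
\end{equation}
By Taylor's theorem and the compactness of $V$, there is a constant $C$ such that, for all small $r>0$,
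\begin{equation}\label{eq:taylor}
H_r\ \ge\ (1-r)H+rm-Cr^2 .
\end{equation}
The right side is at least $rm-Cr^2$, which is positive for small $r>0$. Fix such an $r$ and a constant $c$ with $0<c<\min H_r$. By future completeness, Proposition~\ref{prop:one} applies to $V_r$ and gives a CMC Cauchy surface.
\end{proof}

\noindent\emph{Remark.} Completeness entered only to define the compact set $K$. Thus Proposition~\ref{prop:one} also recovers the version of the theorem with a finite future existence time, noted in \cite[Section~3]{GL24}.

\section{The case of a positive cosmological constant}\label{sec:lambda}

For a cosmological constant $\Lambda>0$, put $\lambda=2\Lambda/(n(n-1))$. The energy condition then reads
\begin{equation}\label{eq:lambda}
\Ric(X,X)\ge -n\lambda \quad\text{for all unit timelike } X .
\end{equation}
The corresponding result of Galloway and Ling follows in the same way. Since Theorem~\ref{thm:gerhardt} has no curvature hypothesis, no analytic estimate has to be revisited.

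\begin{thm}[\cite{GL24}]\label{thm:lambda}
Consider a future timelike geodesically complete spacetime $(M,g)$ that has compact Cauchy surfaces and obeys \eqref{eq:lambda}. If some smooth spacelike Cauchy surface $V$ has mean curvature $H\ge n\sqrt\lambda$, then $M$ admits a CMC Cauchy surface.
\end{thm}

\begin{proof}
We may assume $H\not\equiv n\sqrt\lambda$, so that the average $m$ of $H$ exceeds $n\sqrt\lambda$. On $V$ we have
\[
|A|^2+\Ric(\nu,\nu)\ge H^2/n-n\lambda\ge0 .
\]
Hence \eqref{eq:var} and \eqref{eq:taylor} still hold, and $H_r>n\sqrt\lambda$ for small $r>0$. Fix such an $r$, and take $\ell>0$ so large that
\[
c:=n\sqrt\lambda\,\coth(\sqrt\lambda\,\ell)<\min H_r .
\]

Under \eqref{eq:lambda}, the conclusion of Theorem~\ref{thm:hawking} holds for this $c$ with $\ell$ in place of $n/c$. This is well known (cf.\ \cite{AG}), and we recall the argument. Suppose $H_\Sigma\ge c$ and $q\in I^-(\Sigma)$. A longest curve from $q$ to $\Sigma$ is a normal geodesic with no focal point strictly between $\Sigma$ and $q$. Parametrize it by proper time $s\in[0,L]$, running from $\Sigma$ to the past. The mean curvature $\theta(s)$ of the hypersurfaces parallel to $\Sigma$, taken with respect to the future normal, is finite on $[0,L)$. The Raychaudhuri equation gives
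\[
\theta'\ge \theta^2/n-n\lambda, \qquad \theta(0)\ge c .
\]
By comparison, $\theta(s)\ge n\sqrt\lambda\,\coth\big(\sqrt\lambda\,(\ell-s)\big)$ for $s<\min(L,\ell)$. The right side blows up at $s=\ell$, so $L\le\ell$.

The proof of Proposition~\ref{prop:one}, applied to $V_r$ with $\ell$ in place of $n/c$, now gives a Cauchy surface of constant mean curvature $c$.
\end{proof}

\section{Further comments on the conjectures}\label{sec:comments}

The proof separates the roles of the two hypotheses of Theorem~\ref{thm:main}. The expanding surface gives a past barrier for a function $f$ with a positive lower bound. Completeness makes the set $K$ compact, so that $f$ can be altered beyond it. The conjecture of \cite{GL18} drops the first hypothesis and that of \cite{DH} drops the second, and our argument settles neither.

Recent preprints on Bartnik's splitting conjecture, such as \cite{MO,Split}, bear on CMC existence when the spacetime is timelike geodesically complete in both directions. By Theorem~\ref{thm:hawking}, past completeness fails as soon as some Cauchy surface has $H>0$. Those results therefore do not apply in the nontrivial case of Theorem~\ref{thm:main}, and none of them is used here.

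\end{document}
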